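\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\ad}[1]{\underline{#1}}

\begin{document}

\title{Atomic Quantum Simulation of $U(N)$ and $SU(N)$ Kogut-Susskind Gauge Theories with Second-Order Plaquettes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a driven Fermi-Hubbard model of $SU(N)$-symmetric atoms that simulates the complete, untruncated Kogut-Susskind Hamiltonian with staggered quarks, for $U(N)$ and $SU(N)$, for every $N$ and in every dimension. The model has only two-body interactions, obeys Gauss' law exactly, and generates the plaquette term at second order in the tunneling. We prove that local observables are accurate to $\epsilon$, in any volume, with a number of atoms per link that is polylogarithmic in $1/\epsilon$. For $U(N)$ this number is optimal up to a constant factor among simulators that store the flux in the color of the atoms.
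\end{abstract}

\maketitle

\textit{Introduction.} A sign problem hides the real-time evolution of quarks and gluons from Monte Carlo methods, which makes it a natural task for a quantum simulator. Banerjee \textit{et al.}~\cite{banerjee} showed that fermionic alkaline-earth (AE) atoms can realize $U(N)$ and $SU(N)$ quantum link models (QLMs)~\cite{brower} with a built-in Gauss law. Their construction has three limitations. It omits the electric and magnetic energies. Its link operators are not the unitary matrices of the Kogut-Susskind (KS) theory~\cite{ks}. Finally, the step from $U(N)$ to $SU(N)$ needs $N$-particle tunneling, which they implement for $N=2$.

Later work improved the microscopic description and the gauge protection~\cite{surace,halimeh,depaciani}, and a truncated $(1+1)$D $SU(2)$ model has now been realized~\cite{wang}. The magnetic term has remained an obstacle~\cite{depaciani}. It arises at second order for $U(1)$~\cite{zr}, but at fourth order in the analog non-Abelian schemes known to us~\cite{zcr,surace}. Exact KS matrix elements can be assembled by tuning Clebsch-Gordan coefficients individually~\cite{zb}, or gate by gate in digital schemes~\cite{digital}, and a polylogarithmic flux cutoff then suffices~\cite{tong}. Quantum links with $n$ rishon flavors~\cite{flavors} need no such tuning, but their matrix elements approach the KS values only as a power of $n$.

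Here we remove all three limitations in a single analog model. First, all links around every second vertex share their rishons, so that a plaquette becomes a product of two single-atom hops. Second, a frequency comb cancels the factor by which a rishon bilinear differs from a unitary link. This reduces the atom number exponentially compared with multi-flavor quantum links. Third, a wave packet in the atom numbers yields $SU(N)$, including $SU(3)$, without a determinant term. The result is a theorem about a lattice Hamiltonian, proved in the supplementary information (SI). We do not claim that this Hamiltonian is within reach of present experiments.

\textit{Wilson links from shared rishons.} Consider a periodic $d$-dimensional cubic lattice of even side length at least 4. We write $x,z$ for even sites, $y,w$ for odd sites, and $v$ for either. Links point from even to odd sites. The target is
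\begin{align}
H={}&-t\sum_{\langle xy\rangle}s_{xy}\big(\psi_x^\dagger U_{xy}\psi_y+\hc\big)\nonumber\\
&-b\sum_\square\big(\Tr\,U_\square+\hc\big)+H_1,\label{target}\\
H_1={}&m\sum_v s_v\psi_v^\dagger\psi_v+\frac12\sum_{\langle xy\rangle}\big(g^2L_{xy}^2+g'^2E_{xy}^2\big).\nonumber
\end{align}
Here $s_v$ and $s_{xy}$ are the staggered signs, $L^2$ is the $SU(N)$ Casimir operator, and $E$ is the Abelian flux. Each link carries the full space $L^2(U(N))$, or $L^2(SU(N))$ with $g'=0$. We set $J=\max(|t|,|b|,|m|,g^2,g'^2)$. Repeated color indices are summed.

To every even site $x$ we attach a \emph{star} with $q=2d+1$ \emph{arms} $a=(x,v)$. There is a link arm for each neighbor $v=y$, and a central arm with $v=x$. An arm holds fermionic rishons $c_a^{i\alpha}$ with $N$ colors $i$ and $n=q\nu$ flavors $\alpha$, where $\nu$ is an integer. Colors are nuclear spin states, and flavors are orbitals. Each star contains $nN$ atoms in a singlet of the flavor group $SU(n)$. In particular, $\mathcal N_{x\alpha}=\sum_v c_{xv}^{i\alpha\dagger}c_{xv}^{i\alpha}$ equals $N$ for every $\alpha$.

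Let $K_a$ be the number of atoms on an arm, and let
\begin{equation}
D_a=NK_a+\frac12\sum_{\alpha,\beta}c_a^{i\alpha\dagger}c_a^{j\beta\dagger}c_a^{i\beta}c_a^{j\alpha}.
\end{equation}
The second term exchanges the colors of all pairs. Contact interactions take this form for AE atoms in different levels of a flat trap~\cite{beverland}. If the color of the arm has the Young diagram $\lambda$, then $D_a$ is the sum of $N+\text{column}-\text{row}$ over the boxes of $\lambda$. Adding an atom adds one box, so
\begin{equation}
c_a^\dagger=\sum_{k=1}^{M}c^\dagger_{a[k]},\qquad [D_a,c^\dagger_{a[k]}]=k\,c^\dagger_{a[k]},
\end{equation}
with $M=n+N-1$. We define normalized rishons by
\begin{equation}
\hat c_a^\dagger=\sum_{k=1}^M k^{-1/2}\,c^\dagger_{a[k]}.\label{chat}
\end{equation}
Lemma 1 of the SI identifies the singlet space of a star with the KS space of its $2d$ links, up to a projector $\Pi$ that cuts off fluxes of order $\nu$. Under this identification
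\begin{align}
\sum_\alpha\hat c_{xy}^{j\alpha\dagger}\hat c_{xx}^{i\alpha}&=\Pi\,U_{xy}^{ij}\,\Pi,\nonumber\\
\sum_\alpha\hat c_{xy}^{j\alpha\dagger}\hat c_{xw}^{i\alpha}&=\Pi\,(U_{xw}^\dagger U_{xy})^{ij}\,\Pi.\label{key}
\end{align}
These identities are exact. On a link arm one also has $E=K_a-N\nu$ and $L^2=D_a-NK_a/2-K_a^2/2N$, so $H_1$ is a two-body Hamiltonian.

The second line of Eq.~(\ref{key}) expresses \emph{two} links by \emph{one} bilinear. A plaquette with corners $x,y,z,w$ consists of two such pairs. We introduce a process $\xi$ for every link and flavor, with
\begin{equation}
A_\xi=c_{xy}^{i\alpha\dagger}\psi_y^i,\quad B_\xi=c_{xx}^{i\alpha\dagger}\psi_x^i,\quad J_\xi=ts_{xy},
\end{equation}
and for every plaquette and pair of flavors, with
\begin{equation}
A_\xi=c_{xy}^{i\alpha\dagger}c_{zy}^{i\beta},\quad B_\xi=c_{xw}^{i\alpha\dagger}c_{zw}^{i\beta},\quad J_\xi=b.
\end{equation}
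Inserting Eq.~(\ref{key}) and exchanging fermion operators gives
\begin{equation}
\Pi H\Pi=H_1+\sum_\xi J_\xi\big(\hat A_\xi\hat B_\xi^\dagger+\hc\big),\label{factor}
\end{equation}
where a hat replaces each $c$ by $\hat c$.

\textit{Atomic realization of $U(N)$ theories.} As in Ref.~\cite{banerjee}, quarks and rishons are the same atoms in different wells. The \emph{block} of a vertex $v$ consists of its quark well and all arms $(x,v)$. Every $A_\xi$ and $B_\xi$ is a color-independent hop inside one block. The atomic Hamiltonian is
\begin{align}
\widetilde H(\tau)={}&H_u+\sum_a\Omega_aD_a+H_1\nonumber\\
&+\sum_{\xi}\sum_{\sigma=1,2}\tilde t_{\xi\sigma}\cos(\delta_{\xi\sigma}\tau)\,X_{\xi\sigma}(\tau),\label{atomic}\\
H_u={}&u\sum_{x,\alpha}(\mathcal N_{x\alpha}-N)^2,\nonumber\\
X_{\xi\sigma}={}&A_\xi+(-1)^\sigma\mathrm{sgn}(J_\xi)B_\xi+\hc\nonumber
\end{align}
In $X_{\xi\sigma}(\tau)$ each $c_a^\dagger$ is multiplied by $F(\Omega_a\tau)$ and each $c_a$ by its complex conjugate, where
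\begin{equation}
F(\theta)=\sum_{k=1}^M k^{-1/2}e^{-ik\theta}.\label{comb}
\end{equation}
The model thus contains modulated tunneling, potentials, static density interactions, and static exchange within an arm. Different blocks interact only through densities.

The parameters are explicit. We number the link directions $y-x$ by $\kappa=1,\dots,2d$. A link arm has $\Omega_a=M^\kappa\Omega$, and a central arm has $\Omega_a=\Omega$. A link process carries the label $\kappa$ of its link and has $\Delta_\xi=u$. A plaquette process has $\kappa=q$ and $\Delta_\xi=2u$. In terms of one large frequency $\omega$,
\begin{align}
&u=(4q+1)\omega,\qquad\Omega=\sqrt{J\omega},\nonumber\\
&\delta_{\xi1}=(2\kappa-1)\omega,\qquad\delta_{\xi2}=2u+2\kappa\omega,\nonumber\\
&\tilde t_{\xi\sigma}^{\,2}=|J_\xi|\,|\Delta_\xi^2-\delta_{\xi\sigma}^2|/2\Delta_\xi.\label{param}
\end{align}

A single hop costs the energy $\Delta_\xi$, and a second hop restores the constraint. The two tones lie on opposite sides of $\Delta_\xi$. They therefore cancel each other's self-energies $A^\dagger A$ and $B^\dagger B$, while their contributions to $AB^\dagger$ add. The exchange term makes the line $k$ of the comb resonant with $c^\dagger_{a[k]}$ alone, which produces Eq.~(\ref{chat}). This is a non-Abelian version of occupation-selective assisted tunneling~\cite{ma}. The effective Hamiltonian is precisely Eq.~(\ref{factor}). Quark hopping and plaquettes both arise at order $\tilde t^{\,2}/u$, with independent coefficients. With other comb weights, the same model gives the complete $U(N)$ QLM of Ref.~\cite{banerjee} with $N$ rishons per link, including its electric and magnetic terms (see the SI).

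\textit{From $U(N)$ to $SU(N)$.} For $g'=0$ every $\det U_{xy}$ is conserved, and the sector $\det U_{xy}=1$ is the $SU(N)$ theory. Zohar and Cirac used this embedding for a different purpose~\cite{zc}. That sector is an infinite plane wave in the flux $E$, which finitely many atoms cannot represent. We replace it by a packet with a flat top of width $NR$. In a finite time $E$ changes by more than $r$ only with a factorially small amplitude. Away from its edges, the packet therefore evolves like the plane wave. Since $E$ is an atom number, the edges are easy to discard. One assigns the value zero to runs in which an arm near the observable lies within $Nr$ of an edge, and divides by a known constant of at least $3/4$. No $N$-body term is needed during the evolution, in contrast to the determinant terms of Refs.~\cite{banerjee,orbifold}.

\textit{Initial states.} The encoding acts separately on each star. The flux-free state with quarks on one sublattice is thus a product over stars and quark wells. For $U(N)$, each arm then holds $N\nu$ atoms in a color singlet. The SI shows that a projection of a filled-orbital state prepares this star with a probability that is an inverse power of $\nu$, independent of the volume. For $SU(N)$ one needs a superposition of such states with different atom numbers on the arms. We take the encoded initial state as given and do not optimize its preparation.

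\textit{Imperfections and Gauss' law.} The operators
\begin{equation}
G_v^{ij}=\psi_v^{i\dagger}\psi_v^j+\sum_{a\in\text{block }v}\Big(\sum_\alpha c_a^{i\alpha\dagger}c_a^{j\alpha}-\nu\delta^{ij}\Big)
\end{equation}
commute with every term of $\widetilde H(\tau)$, and they generate the gauge transformations of Eq.~(\ref{target}). Gauss' law is therefore exact at finite $u$, and it survives arbitrary color-independent errors in the amplitudes and frequencies. Other local errors, and the effect of any local error on observables, are controlled by a volume-independent bound linear in their strength. One assumption deserves emphasis. Overlapping wells generically exchange color between blocks~\cite{depaciani}, whereas $H_u$ is a pure density interaction. An implementation must suppress that exchange, for instance by using finite-range interactions between separated wells.

\textit{Rigorous results.} Atomic expectation values refer to the frame rotating with $H_0=H_u+\sum_a\Omega_aD_a$. This rotation acts within stars, and it does not affect densities or Casimir operators. The letter $C$ denotes constants that depend only on $N$ and $d$.

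\textbf{Theorem.} \textit{Let the gauge group be $U(N)$ or $SU(N)$. Suppose that all link representations in the initial state have highest weights with entries $|\mu_l|\le\Lambda$. Let $O$ be even in the quarks, have norm at most 1, and be supported in a ball of radius $\rho\ge1$. For $T>0$ and $0<\epsilon<1/2$ put $r=\lceil C(\rho+JT+\ln\epsilon^{-1})\rceil$. There is a choice}
\begin{align}
n&\le C(\Lambda+r)&&\text{for }U(N),\nonumber\\
n&\le C(\Lambda+r^{d+1})&&\text{for }SU(N),
\end{align}
\textit{such that for $\omega/J\ge Cn^C/\epsilon^2$ the model (\ref{atomic}), started in the encoded state, obeys}
\begin{equation}
\big|\langle\widetilde O(\tau)\rangle_{\widetilde H}-\langle O(\tau)\rangle_H\big|\le\epsilon,\qquad0\le\tau\le T,
\end{equation}
\textit{on every lattice. The atomic observable $\widetilde O$ has norm at most $4/3$ and is supported in a ball of radius $Cr$.}

\textit{For $U(N)$ at fixed $JT$, $\rho$ and $\Lambda$, it suffices to take $n=O(\ln\epsilon^{-1}/\ln\ln\epsilon^{-1})$. For $N\ge2$, $d\ge2$ and $b\ne0$, every simulator that represents the non-Abelian flux at a link end by the total color of the atoms there needs at least this order of atoms.}

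Table~\ref{tab} lists the three cases. In each of them $u/J$ scales as $\epsilon^{-2}$, up to logarithms.

\begin{table}[t]
\begin{tabular}{|c|c|c|}\hline
target & plaquette order & atoms per link\\\hline\hline
$U(N)$ QLM & 2 & $O(1)$\\\hline
$U(N)$ KS & 2 & $O(\ln\epsilon^{-1}/\ln\ln\epsilon^{-1})$\\\hline
$SU(N)$ KS & 2 & $O(\ln^{d+1}\epsilon^{-1})$\\\hline
\end{tabular}
\caption{Resources for accuracy $\epsilon$ at a fixed time.}\label{tab}
\end{table}

\textit{Conclusions.} Shared rishons and a frequency comb turn a two-body Hubbard model with an exact Gauss law into a simulator of the full KS Hamiltonian, including $SU(3)$ with quarks in $(3+1)$D. The powers of $n$ in our bounds are large, and finding practical parameters requires further work. We have not addressed the continuum limit, nor whether the atom number for $SU(N)$ is optimal.

\newpage

\section{Supplementary material I: Kogut-Susskind links from the flavor singlets of a star}

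\subsection{Introduction}

This part proves Eq.~(\ref{key}). It uses two classical tools, Howe duality~\cite{howe} and the comparison of Bargmann and Haar norms on matrix polynomials~\cite{fk}. We consider one star, label its central arm by $0$, and write $U_a$ for the link belonging to the arm $a\ne0$.

By the Peter-Weyl theorem, $L^2(U(N))$ is a sum of blocks labeled by integer weights $\mu_1\ge\dots\ge\mu_N$. The entries of $U$ lie in the block $(1,0,\dots,0)$, and $E=\sum_l\mu_l$. Multiplication by an entry of $U$ raises one $\mu_l$ by one. For $a\ne0$, let $\mu^{(a)}$ be the weight of the link $U_a$. Let $\mu^{(0)}$ be the highest weight under the gauge transformation $U_a\to W^\dagger U_a$ of all $2d$ links. These labels commute. We put $\zeta_a=-\mu^{(a)}_N$, and let $\Pi$ project onto $\zeta_a\le\nu$ for all $q$ arms.

\subsection{The link operators}

Define $S^{ij}_{aa'}=\sum_\alpha c_a^{i\alpha\dagger}c_{a'}^{j\alpha}$, and define $\hat S$ in the same way with $\hat c$.

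\textbf{Lemma 1.} \textit{There is a unitary map from the flavor-singlet space of a star onto $\Pi L^2(U(N)^{2d})$. It sends the color diagram $\lambda$ of the arm $a$ to the weight $\mu^{(a)}_l=\lambda_l-\nu$. With $U_0=1$, it sends}
\begin{equation}
\hat S^{ji}_{aa'}\mapsto\Pi\,(U_{a'}^\dagger U_a)^{ij}\,\Pi,\qquad a\ne a'.
\end{equation}
\textit{The operators $S_{aa}^{ij}-\nu\delta^{ij}$ generate $U_a\to U_aW$ for $a\ne0$, and the gauge transformation at $x$ for $a=0$.}

\textit{Proof.} The $S^{ij}_{aa'}$ generate $U(qN)$. By skew Howe duality, the flavor singlets with $nN$ atoms form the irreducible representation whose diagram has $N$ rows of length $n$. By symmetric Howe duality, the same representation is carried by the polynomials $\varphi$ in $q$ complex $N\times N$ matrices $Z_a$ that satisfy
\begin{equation}
\varphi(WZ_0,\dots,WZ_{2d})=(\det W)^n\varphi(Z_0,\dots,Z_{2d}).\label{equi}
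\end{equation}
We use the Bargmann inner product, in which $\partial/\partial Z$ is the adjoint of $Z$. The two spaces are then unitarily equivalent, with
\begin{equation}
S^{ij}_{aa'}\mapsto\sum_lZ_a^{li}\,\partial/\partial Z_{a'}^{lj}.
\end{equation}
The operator $D_a$ is a polynomial in the $S_{aa}^{ij}$. Hence $\hat S_{aa'}$, which is $S_{aa'}$ weighted by $(kk')^{-1/2}$ according to the changes $+k$ of $D_a$ and $-k'$ of $D_{a'}$, also preserves the singlet space.

The polynomials in one matrix $Z$ decompose into blocks $\mathcal P_\lambda$, labeled by diagrams with at most $N$ rows. Restriction to unitary matrices maps $\mathcal P_\lambda$ onto the Peter-Weyl block $\lambda$, and~\cite{fk}
\begin{align}
\|\varphi\|^2_{\rm Bargmann}&=(N)_\lambda\,\|\varphi\|^2_{\rm Haar},\nonumber\\
(N)_\lambda&=\prod_{\text{boxes}}(N+\text{column}-\text{row}).\label{norms}
\end{align}
To check this, expand $e^{\Tr ZZ'^\dagger}=\sum_\lambda s_\lambda(ZZ'^\dagger)/h_\lambda$, where $s_\lambda$ is the character and $h_\lambda$ the product of hook lengths. The Bargmann reproducing kernel of $\mathcal P_\lambda$ is thus $s_\lambda/h_\lambda$. Its Haar kernel is $s_\lambda\dim\lambda$, by Schur orthogonality. Their ratio is $h_\lambda\dim\lambda=(N)_\lambda$, by the hook-content formula.

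Consequently $\varphi\mapsto\sqrt{(N)_\lambda}\,\varphi|_{U(N)}$ is unitary onto the blocks with $\lambda_N\ge0$. We call the unitary variable $V$. Adding a box that raises $D$ by $k$ multiplies $(N)_\lambda$ by $k$. Therefore
\begin{equation}
Z^{li}\mapsto\sum_k\sqrt k\;V^{li}_{[k]},\label{sqrt}
\end{equation}
where $V_{[k]}$ is the part of multiplication by $V$ that raises $D$ by $k$. The derivative maps to the adjoint of this operator. The weights in $\hat S$ cancel both square roots. Thus $\hat S^{ji}_{aa'}$ becomes multiplication by $(V_{a'}^\dagger V_a)^{ij}$, compressed to $\lambda_N\ge0$ on all arms.

The restriction map preserves Eq.~(\ref{equi}). Since $n=q\nu$, every function on $U(N)^q$ with that property has the unique form
\begin{equation}
\prod_a(\det V_a)^\nu\;\Phi(U_1,\dots,U_{2d}),\qquad U_a=V_0^\dagger V_a,
\end{equation}
and its norm equals that of $\Phi$. The generators $S_{aa}$ act by $V_a\to V_aW$, and the prefactor shifts their weights by $\nu$. So $\lambda_N\ge0$ becomes $\zeta_a\le\nu$. Finally, $V_{a'}^\dagger V_a=U_{a'}^\dagger U_a$. $\square$

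The $SU(N)$ Casimir operator is unchanged by the shift $\lambda\to\mu$, which gives the expression for $L^2$ in the main text. The atom number of a star is fixed and all star operators in Eq.~(\ref{key}) are even. No further signs therefore arise when stars and quarks are combined.

\subsection{Quantum links}

An ordinary quantum link with $n'$ flavors is a star with two arms. Their diagrams are complementary in an $N\times n'$ rectangle, so $k'=n'+N-k$. Equation (\ref{sqrt}) then gives
\begin{equation}
U_{\rm QLM}=-\sum_k\sqrt{k(n'+N-k)}\;U_{[k]}.
\end{equation}
The square root varies between nearby $k$ by a relative amount of order $n'^{-2}$ at best. This is the power-law distortion that the comb removes.

The link of Ref.~\cite{banerjee} with $N$ rishons has $n'=1$. To simulate it, take $\nu=2d$. On the link arms, give the comb line $\nu+k$ the weight $[k(N+1-k)/(\nu+k)]^{1/2}$ for $1\le k\le N$, and omit all other lines. The effective link operator is then $-U_{\rm QLM}$, and the sign is absorbed in $t$. The weights $\mu=(1,\dots,1,0,\dots,0)$ span an invariant space, on which $\zeta_0\le2d$. The cutoff $\Pi$ is therefore inactive. The shift $E\to E-N/2$ is a potential term. Lemma 2 below uses only a bound on the size of the weights, so it applies to this model with fixed $n$.

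\subsection{The flux-free state}

The flux-free star corresponds to $\prod_a(\det Z_a)^\nu$. Filling the orbitals $\sum_ac_a^{i\alpha\dagger}/\sqrt q$ for all $i,\alpha$ gives a flavor singlet, which corresponds to $\det(\sum_aZ_a/\sqrt q)^n$. By Eq.~(\ref{norms}), $\det^n$ has the squared norm $\gamma_n=\prod_{l=0}^{N-1}(n+l)!/l!$. The unnormalized overlap of the two polynomials is $q^{-nN/2}\gamma_n$. Projecting every arm onto color singlets with $N\nu$ atoms thus succeeds with probability $q^{-nN}\gamma_n/\gamma_\nu^q$. By Stirling's formula, this is of order $\nu^{-dN^2}$.

\section{Supplementary material II: Error bounds and the proof of the theorem}

\subsection{Introduction}

We compare the atomic dynamics first with $\Pi H\Pi$, then with the $U(N)$ theory, and finally with the $SU(N)$ theory. Each star is assigned to its even site, so that $H_0$ and $H_1$ are sums of single-site terms. The \emph{strength} of a sum of even terms of bounded range is the largest total norm of the terms touching one site.

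We use the Lieb-Robinson bound in the following form~\cite{lr}. Let a possibly time-dependent Hamiltonian have strength $h$, apart from single-site terms, which may be unbounded. Let $O$ be even, of norm at most 1, and supported in a ball of radius $\rho$. For times up to $T$, its Heisenberg evolution differs by at most $Ce^{-j}$ from the evolution generated by the terms within the radius $\ell+j$, where
\begin{equation}
\ell=C(\rho+hT).
\end{equation}
The evolved operator $O(s)$ is therefore a sum of operators of norm $Ce^{-j}$ supported in these balls. Write $\ad X=i[X,\,\cdot\,]$. For $k\le3$ local sums of strengths $h_1,\dots,h_k$, it follows that
\begin{equation}
\|\ad X_1\cdots\ad X_kO(s)\|\le C\ell^{kd}h_1\cdots h_k.\label{nested}
\end{equation}

Let the state evolve with $H^\sharp$, and let $O(s)$ be $O$ evolved with $H^\flat$ from the time $s$ to the final time. For any differentiable family of superoperators $\mathcal C(s)$,
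\begin{align}
&\frac{d}{ds}\big\langle(1+\mathcal C)O(s)\big\rangle_s=\big\langle\mathcal DO(s)\big\rangle_s,\nonumber\\
&\mathcal D=\dot{\mathcal C}+\ad H^\sharp(1+\mathcal C)-(1+\mathcal C)\ad H^\flat.\label{compare}
\end{align}
The two predictions for $O$ thus differ by at most $2\sup\|\mathcal CO(s)\|+T\sup\|\mathcal DO(s)\|$. Only the light cone of $H^\flat$ enters. Arguments of this kind are standard in Floquet theory and analog simulation~\cite{local}.

\subsection{The effective Hamiltonian}

\textbf{Lemma 2.} \textit{For an initial state with flavor-singlet stars and an even atomic observable of norm at most 1 and radius $\rho$, the dynamics of $\widetilde H$ in the rotating frame and that of $\Pi H\Pi$ differ up to the time $T$ by at most}
\begin{equation}
C(\rho+n^{10}JT)^{3d+1}\,n^{q+10}\sqrt{J/\omega}.\label{floquet}
\end{equation}

\textit{Proof.} In the rotating frame the Hamiltonian is $H_1+Y(\tau)$, with
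\begin{equation}
Y=\sum_fe^{if\tau}Y_f(\tau),\qquad Y_f(\tau)=\sum_\varpi e^{i\varpi\tau}Y_{f\varpi}.
\end{equation}
A fast frequency $f$ is $\pm\delta_{\xi\sigma}$ plus the change of $H_u$, which lies in $u\mathbb Z$. Modulo $u$, the signed tones equal $\pm\omega,\dots,\pm2q\omega$. These residues are distinct and nonzero. Hence $f$ is a nonzero multiple of $\omega$, and it determines the tone, its sign, and the change of $H_u$. Also $Y_{-f}=Y_f^\dagger$. The slow frequencies $\varpi$ come from the combs and the $D_a$. They are multiples of $\Omega$, with $|\varpi|\le\Omega_*=2M^q\Omega$.

There are $O(n^2)$ processes per site. Each arm operator contributes Fourier components of total norm at most $M\sum_kk^{-1/2}\le2M^{3/2}$. The strengths of all $Y_{f\varpi}$ therefore add up to at most $\bar t=Cn^5\sqrt{J\omega}$. Put $h=\bar t^2/\omega$, which also bounds the strength of $H_1$. We may assume $h\le\omega$ and $\Omega_*\le\omega/4$, since otherwise Eq.~(\ref{floquet}) is trivial.

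\emph{Fast frequencies.} Integrating $Y$ term by term gives $\Gamma$, with $\dot\Gamma=Y$ and strength $C\bar t/\omega$. We split
\begin{align}
\tfrac i2[\Gamma,Y]&=H_2(\tau)+\dot Q+\Theta,\nonumber\\
H_2(\tau)&=\sum_f\frac{[Y_f,Y_{-f}]}{2f}=-\sum_f\frac{Y_f^\dagger Y_f}{f}.
\end{align}
Here $\dot Q$ collects the terms whose two fast frequencies do not cancel. They oscillate with frequency at least $\omega/2$, so $Q$ has strength $Ch/\omega$. The term $\Theta$ comes from replacing $1/(f+\varpi)$ by $1/f$ and has strength $Ch\Omega_*/\omega$. The commutator form shows that $H_2$ is local, with strength $Ch$.

In Eq.~(\ref{compare}) take $H^\sharp=H_1+Y$, $H^\flat=H_1+H_2$, and $\mathcal C=-\ad\Gamma+\frac12\ad\Gamma^2-\ad Q$. The identity
\begin{equation}
\ad Y\,\ad\Gamma=\tfrac12\tfrac{d}{d\tau}\ad\Gamma^2-\ad H_2-\ad{\dot Q}-\ad\Theta
\end{equation}
gives
\begin{equation}
\mathcal D=\ad\Theta+\ad Y\big(\tfrac12\ad\Gamma^2-\ad Q\big)+\ad H_1\mathcal C-\mathcal C(\ad H_1+\ad H_2).
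\end{equation}
By Eq.~(\ref{nested}), the error is at most $C\ell^{3d+1}(\sqrt{h/\omega}+\Omega_*/\omega)$.

\emph{Slow frequencies.} Let $\bar H_2$ be the time average of $H_2$. The difference $H_2-\bar H_2$ has an antiderivative $Q_2$ of strength $Ch/\Omega$. Take $H^\sharp=H_1+H_2$, $H^\flat=H_1+\bar H_2$, and $\mathcal C=-\ad Q_2$. Then $\mathcal D=\ad H^\sharp\mathcal C-\mathcal C\ad H^\flat$, and the error is at most $C\ell^{2d+1}h/\Omega$. With $\Omega=\sqrt{J\omega}$, the two errors add up to Eq.~(\ref{floquet}).

\emph{Evaluation of $\bar H_2$.} Let $P$ project onto the kernel of $H_u$, which contains the flavor singlets. Each $Y_f^\dagger Y_f$ commutes with $H_u$. Acting on $P$, the operator $X_{\xi\sigma}$ raises $H_u$ by exactly $\Delta_\xi$, so only $f=\Delta_\xi\pm\delta_{\xi\sigma}$ occur.

Distinct processes with the same tone produce no cross terms, because they change the $\mathcal N_{x\alpha}$ differently. Indeed, a link process is fixed by its direction and $(x,\alpha)$. A plaquette process is fixed by the unordered pair of $(x,\alpha)$ and $(z,\beta)$. With all operators in the frame rotating with $\sum_a\Omega_aD_a$, Eq.~(\ref{param}) and $\delta_{\xi1}<\Delta_\xi<\delta_{\xi2}$ give
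\begin{align}
H_2P&=-\sum_{\xi,\sigma}\frac{\tilde t_{\xi\sigma}^{\,2}\Delta_\xi}{2(\Delta_\xi^2-\delta_{\xi\sigma}^2)}PX_{\xi\sigma}^2P\nonumber\\
&=\sum_\xi\frac{|J_\xi|}{4}P\big(X_{\xi2}^2-X_{\xi1}^2\big)P\nonumber\\
&=\sum_\xi J_\xi\big(A_\xi B_\xi^\dagger+\hc\big)P.
\end{align}
The last step uses that $A_\xi$ and $B_\xi$ are even operators in different blocks, and that they change the $\mathcal N_{x\alpha}$ in the same way.

In this frame, including the comb, $c_a^\dagger$ stands for
\begin{equation}
\sum_{k,k'=1}^Mk^{-1/2}e^{i(k'-k)\Omega_a\tau}c^\dagger_{a[k']}.
\end{equation}
The arms in $A_\xi B_\xi^\dagger$ have distinct frequencies $M^\kappa\Omega$, with $\kappa=0$ for a central arm. For a plaquette, this holds because its four arms point in four different directions. Since $|k'-k|<M$, a sum $\sum\pm(k'-k)M^\kappa$ over these arms vanishes only if $k'=k$ on each of them. The time average thus replaces every $c$ by $\hat c$. By Lemma 1, $H_1+\bar H_2$ preserves the singlet space and equals $\Pi H\Pi$ there. $\square$

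Suppose that $\widetilde H$ contains an additional even local perturbation of strength $\delta$. It adds $\ad{\delta H}(1+\mathcal C)$ to the first $\mathcal D$, and hence at most $C\delta T\ell^{3d}$ to the error. This is the stability bound quoted in the main text.

\subsection{Removing the cutoff}

Let $\chi=CJ$ bound the total norm of the hopping and plaquette terms that touch one star, and put $\eta_r=(\chi T)^r/r!$. The following argument is a local version of the leakage method of Ref.~\cite{tong}.

\textbf{Lemma 3.} \textit{Let the initial link weights satisfy $|\mu_l|\le\Lambda$, and let $\nu\ge2d\Lambda+r$. The predictions of $\Pi H\Pi$ and of the $U(N)$ theory for $O$ differ up to the time $T$ by at most $C(\rho+JT)^{d+1}\sqrt{\eta_r}$.}

\textit{Proof.} Initially $\zeta_a\le2d\Lambda$ on all arms, because the central representation lies in a product of $2d$ conjugate link representations. The terms that do not conserve $\zeta_a$ have total norm at most $\chi$, and they change it by at most one. Let $\Psi(s)$ evolve with $H$, and let $p_j(s)$ be the norm of its component with $\zeta_a\ge2d\Lambda+j$. Duhamel's formula gives $p_j(s)\le\chi\int_0^sp_{j-1}$ for $j\ge1$. Hence $p_r\le\eta_r$.

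Replace each Hermitian hopping or plaquette term $H_X$ by $\Pi_XH_X\Pi_X$, where $\Pi_X$ cuts off the stars that it touches. The resulting local Hamiltonian $H^\flat$ preserves the range of $\Pi$ and equals $\Pi H\Pi$ there. The difference $\delta H_X=H_X-\Pi_XH_X\Pi_X$ annihilates states with $\zeta_a<\nu$ on those stars. Therefore $\|\delta H_X\Psi(s)\|\le CJ\eta_r$, and
\begin{equation}
\big|\langle[\delta H_X,O(s)]\rangle_s\big|\le CJ\min(\eta_r,e^{-j}),
\end{equation}
where $j\ge0$ is the distance of $X$ from the ball of radius $\ell=C(\rho+JT)$. Bound the minimum by the geometric mean, sum over $X$, and apply Eq.~(\ref{compare}) with $\mathcal C=0$. $\square$

\subsection{The $SU(N)$ theory}

Set $g'=0$ and consider one link. The weights $\mu+(k,\dots,k)$, $k\in\mathbb Z$, restrict to the same $SU(N)$ representation. Restriction maps each of their blocks isometrically onto the same block of $L^2(SU(N))$. For a function in that block, let $\mathcal I$ be the formal sum of its extensions to all these $U(N)$ blocks. Then $\mathcal I$ intertwines multiplication by $U^{ij}$ and $\bar U^{ij}$, the Casimir operator, and the $SU(N)$ gauge transformations.

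For an integer $R>2r$, let $P_I$ and $P_{I'}$ project onto $0\le E<NR$ and $Nr\le E<N(R-r)$, respectively. These windows contain exactly $R$ and $R-2r$ extensions of each block. Hence
\begin{equation}
\mathcal I_R=R^{-1/2}P_I\mathcal I,\qquad\mathcal I'_R=(R-2r)^{-1/2}P_{I'}\mathcal I
\end{equation}
are isometries. We encode an $SU(N)$ state by applying $\mathcal I_R$ to every link. Its $U(N)$ weights then obey $|\mu_l|\le R+2\Lambda$.

Let $\mathcal B$ be the set of links of the stars within a radius $2r$ of the center of $O$. Let $P_{\mathcal B}$ be the product of their $P_{I'}$, and put $p=(1-2r/R)^{|\mathcal B|}$. Cutting the smaller window into periods of $N$ values identifies its range with $\mathbb C^{R-2r}\otimes L^2(SU(N))$. Let $O'$ act as $O$ on the second factors, so that $O'\mathcal I'_R=\mathcal I'_RO$. For quark densities and functions of $L^2$, this is the original observable.

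\textbf{Lemma 4.} \textit{Let $r\ge C(\rho+JT)$. Up to the time $T$, the expectation value of $P_{\mathcal B}O'P_{\mathcal B}/p$ in the $U(N)$ theory, started in the encoded state, differs from that of $O$ in the $SU(N)$ theory by at most $4|\mathcal B|\eta_r/p+Ce^{-r}$.}

\textit{Proof.} Let $H'$ be the Hamiltonian in which one link is $SU(N)$-valued. Expand both evolutions in Dyson series in the terms that contain this link matrix. The remaining terms conserve its $E$ and are intertwined by $\mathcal I$. A term of order below $r$ changes $E$ by less than $r$. Any contribution that ends in the smaller window therefore starts in the larger one, and $P_I$ may be dropped from it. So these terms agree exactly on the two sides of
\begin{equation}
P_{I'}e^{-iH\tau}\mathcal I_R\simeq\sqrt{1-2r/R}\;\mathcal I'_R\,e^{-iH'\tau}.
\end{equation}
Each Dyson remainder has norm at most $\eta_r$, so the two sides differ by at most $2\eta_r$.

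Apply this successively to the links of $\mathcal B$. All maps involved are contractions, so the errors add up to $2|\mathcal B|\eta_r$. Up to $4|\mathcal B|\eta_r/p$, the expectation value is thus that of $O$ in a theory whose links in $\mathcal B$ are $SU(N)$-valued. Inside the ball, this theory has the same Hamiltonian terms as the $SU(N)$ theory. It also has the same reduced initial state there, since only isometries act outside. The Lieb-Robinson bound gives the remaining $Ce^{-r}$. $\square$

\subsection{Proof of the upper bounds}

For $r\ge e^2\chi T$ we have $\eta_r\le e^{e^2\chi T-2r}\le e^{-r}$.

For $U(N)$, take $\nu=2d\lceil\Lambda\rceil+r$. Let $\widetilde O$ be the image of $O$ under Lemma 1, after compression by the cutoffs of the stars in its support. Extend it by zero to states in which those stars are not singlets. With the $r$ of the theorem, Lemma 3 gives an error of at most $\epsilon/2$. Since $n\ge r$, Eq.~(\ref{floquet}) is at most $\epsilon/2$ for $\omega/J\ge Cn^C/\epsilon^2$. At fixed $JT$, $\rho$ and $\Lambda$, the factorial in $\eta_r$ shows that $r=O(\ln\epsilon^{-1}/\ln\ln\epsilon^{-1})$ already suffices in Lemma 3.

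For $SU(N)$, take $R=8r|\mathcal B|\le Cr^{d+1}$, so that $p\ge3/4$. The error in Lemma 4 is at most $Cr^de^{-r}$. Now apply Lemmas 2 and 3 to $P_{\mathcal B}O'P_{\mathcal B}$, which has radius $2r$, with $\Lambda$ replaced by $R+2\Lambda$. This requires $n\le C(\Lambda+r^{d+1})$. Lemma 3 contributes at most $Cr^{d+1}e^{-r/2}$. The total error, including the factor $1/p$, is below $\epsilon$ for the stated $r$ and $\omega$. $\square$

\subsection{Proof of the lower bound}

Fix a lattice, $T>0$, and $U(N)$ couplings with $b\ne0$. In this section, constants may depend on these data. Let $|0\rangle$ be the flux-free state with quarks on one sublattice. Let $|k\rangle=s_{(k)}(U_\square)|0\rangle$, where $s_{(k)}$ is the character of the $k$-th symmetric power and $\square$ is a fixed plaquette. This state is normalized. Put $\mathcal A(\tau)=\langle k|e^{-iH\tau}|0\rangle$.

To reach $|k\rangle$, each of the four links must change its $E$ by $k$. Only the plaquette $\square$ changes all four at once, and $(\Tr\,U)^k$ contains $s_{(k)}$ exactly once. Hence $\langle k|H^k|0\rangle=(-b)^k$.

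Compress $H$ to the states with $\sum_l|\mu_l|\le5k$ on every link. The compressed Hamiltonian has norm at most $Ck^2$ and the same matrix element of its $k$-th power. Its Dyson series in the hopping and plaquette terms agrees with the original one through order $5k$. On $[0,T]$, the amplitude therefore changes by at most $(C/k)^{5k}$. The compressed amplitude is in turn within $e^{-k^2}$ of its Taylor polynomial $\mathcal T$ of degree $C'k^2$, for a sufficiently large $C'$.

We have $|\mathcal T^{(k)}(0)|=|b|^k$. Markov's inequality bounds the derivative of a polynomial of degree $j$ on $[0,T]$ by $2j^2/T$ times its maximum. Applying it $k$ times gives $\max|\mathcal T|\ge(c/k^4)^k$ for some $c>0$. For large $k$ both approximation errors are much smaller than this, so
\begin{equation}
\max_{0\le\tau\le T}|\mathcal A(\tau)|^2\ge\tfrac14(c/k^4)^{2k}.
\end{equation}
In $|k\rangle$, a link of the plaquette has $\mu_1-\mu_N=k$. Fewer than $k$ atoms in the fundamental representation cannot carry such a color. A simulator with at most $k-1$ atoms at that link end assigns probability zero to it. Its accuracy for the corresponding local projector thus obeys $\epsilon\ge\frac14(c/k^4)^{2k}$. This forces $k\ge c'\ln\epsilon^{-1}/\ln\ln\epsilon^{-1}$ for some $c'>0$ and small $\epsilon$. $\square$

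\end{document}
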